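\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bk}{{\mathbf k}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\ch}{\textnormal{char}}

\title[Rank in algebraic closure]{A short proof of polynomial bounds for rank in algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_1,\ldots,Q_n$ be forms of degree $d>1$ over a field $\bk$ whose characteristic does not divide $d$, and let $r$ be their Schmidt rank over the algebraic closure. We show that their Schmidt rank over $\bk$ is at most $4d(d-1)(nr+1)^d$, and at most $dn(r+1)^{d-1}$ if $\bk$ is infinite. This contains the theorem of Lampert and Ziegler for number fields, finite fields and function fields, with all of its constants. The proof uses Cramer's rule, the chain rule, and the fact that $t$ forms in $t+1$ variables have a nontrivial common zero over an algebraically closed field.
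\end{abstract}

\maketitle

\section{Introduction}

The following measure of the complexity of a form goes back to Schmidt \cite{Sch}.

\begin{definition}
For a form $Q\in\bk[x_1,\ldots,x_s]$ over a field $\bk$, the \emph{Schmidt rank} $\rk_\bk(Q)$ is the least number of terms in an expression $Q=\sum_l R_lS_l$, where the $R_l,S_l$ are forms of positive degree over $\bk$. The rank of a polynomial of degree $d$ is that of its homogeneous component of degree $d$.
\end{definition}

Passing to the algebraic closure $\bar\bk$ can lower the rank, and one would like to know by how much. After results for cubics \cite{Der} and quartics \cite{KP}, Lampert and Ziegler \cite{LZ} bounded $\rk_\bk(Q)$ by a polynomial in $\rk_{\bar\bk}(Q)$ in every degree. They treat number fields, finite fields and finite separable extensions of $\mathbb F_q(t)$, in characteristic $0$ or greater than $d$. Their proof rests on bias--rank theorems over finite fields, and on point counting and the results of \cite{KLP} over global fields. We give one elementary argument for all of these fields.

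\begin{theorem}[One polynomial]\label{main-single}
Let $Q\in\bk[x_1,\ldots,x_s]$ have degree $d>1$, where $\bk$ is any field with $\ch(\bk)\nmid d$. Then
\[
\rk_\bk(Q)\le 4d(d-1)\,[\rk_{\bar\bk}(Q)+1]^d .
\]
\end{theorem}

Characteristic zero is allowed throughout. For arbitrary fields, some condition on the characteristic is unavoidable \cite{BDS}. Theorem \ref{main-single} is the case $n=1$ of a result about collections.

\begin{definition}
For forms $Q_1,\ldots,Q_n$ of the same degree $d$, let $\rk_\bk(Q_1,\ldots,Q_n)$ be the least value of $\rk_\bk(\sum_i b_iQ_i)$ over all $0\neq b\in\bk^n$. For polynomials of degree $d$, use their components of degree $d$.
\end{definition}

\begin{theorem}[Collections]\label{main-multiple}
Let $Q_1,\ldots,Q_n\in\bk[x_1,\ldots,x_s]$ have degree $d>1$, where $\bk$ is any field with $\ch(\bk)\nmid d$. Put $r=\rk_{\bar\bk}(Q_1,\ldots,Q_n)$. Then
\begin{equation}\label{all-fields}
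\rk_\bk(Q_1,\ldots,Q_n)\le 4d(d-1)(nr+1)^d .
\end{equation}
If $\bk$ is infinite, or if $|\bk|\ge d^2n(r+1)^{d-1}$, then
\begin{equation}\label{large-fields}
\rk_\bk(Q_1,\ldots,Q_n)\le dn(r+1)^{d-1}.
\end{equation}
\end{theorem}

Let us check that this contains \cite[Theorem 1.5]{LZ}. The bound there is $A(nr+1)^B$ for perfect fields and $A[n^{1+1/d}(r+1)]^B$ for imperfect ones. Writing $\kappa=\binom{d}{\lfloor d/2\rfloor}$, the constants are:
\begin{enumerate}
\item $A=4^{d-1}d\kappa^d$ and $B=d$ for $\mathbb Q$;
\item $A,B=2^{2^{O(d^2)}}$ for finite fields;
\item $A=2^{d-1}\kappa^d$ and $B=d$ for sufficiently large finite fields;
\item $A=2^{d-1}(d-1)\kappa^{2d}$ and $B=2d$ for number fields and function fields.
\end{enumerate}
Since $4d(d-1)\le 2^{d-1}d^d\le 2^{d-1}\kappa^d$ and $nr+1\le n^{1+1/d}(r+1)$, inequality \eqref{all-fields} implies all four cases.

Adiprasito, Kazhdan and Ziegler \cite{AKZ} predicted a linear bound.

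\begin{conjecture}
In characteristic $0$ or greater than $d$, every form $Q$ of degree $d>1$ satisfies $\rk_\bk(Q)\le C_d\,\rk_{\bar\bk}(Q)$, with $C_d$ depending on $d$ alone.
\end{conjecture}

Linear bounds are now known for number fields and function fields, by Baily and Lampert \cite{BL}, and for infinite perfect fields and finite fields, by Chen and Ye \cite{CY1,CY2,CY3}. These proofs pass through the comparison of partition rank with analytic rank and are considerably longer. Our method does not give a linear bound.

The closest earlier work is that of Bik, Draisma, Lampert and Ziegler \cite{BDLZ}. In characteristic $0$ or greater than $d$ they obtain the bound $O_d(n^3r^{d-1})$ over infinite fields, and the same bound with a logarithmic factor over finite fields, even when $r$ is the border rank. They pass to tensors and find an equation for the tensors of low rank by counting parameters. They then induct on the degree of that equation, using an embedding theorem for polynomial functors and a description of covariants. Finite fields also require a bound for the degree of the equation.

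In place of all this we use one linear relation. If $Q$ has rank $r$ over $\bar\bk$, then $\nabla Q$ vanishes at a nontrivial combination of any $2r+1$ vectors. For generic vectors, this makes the coefficients of $\nabla Q$ along their span linearly dependent, and linear dependence does not depend on the field. Translating one of the vectors turns the relation into a decomposition of $Q$ over $\bk$.

Several ideas here are borrowed. Shifting to a rational point where an auxiliary polynomial is nonzero, and then expressing $Q$ through a few of its derivatives, is the strategy of \cite{DES,BDE,BDLZ}. Extracting a decomposition from a Taylor expansion is also central to \cite{Sch,KLP} and, for relations given by minors, to \cite{CM,MZ}. Handling small fields by a finite extension is standard, as in \cite{CM,BDLZ}. No result of these papers is used in the proofs. We quote only the projective dimension theorem \cite[Theorem I.7.2]{Har}: over an algebraically closed field, two projective varieties in $\mathbb P^m$ meet if their dimensions add up to at least $m$. In particular, $t$ forms of positive degree in $t+1$ variables have a nontrivial common zero.

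Section 2 records a consequence for Birch rank. Section 3 reduces theorem \ref{main-multiple} to the case of a large field, and section 4 settles that case. From now on $Q_1,\ldots,Q_n$ are forms of degree $d>1$ in $x=(x_1,\ldots,x_s)$, and $\ch(\bk)\nmid d$.

\section{Applications}

The circle method usually requires a lower bound on the following invariant, due to Birch \cite{Bir}.

\begin{definition}
The \emph{Birch rank} $\rk_B(Q_1,\ldots,Q_n)$ is the codimension in $\mathbb A^s$ of the variety of points at which $\nabla Q_1,\ldots,\nabla Q_n$ are linearly dependent.
\end{definition}

\begin{theorem}\label{birch}
Let $r\ge1$ be an integer. If $\rk_\bk(Q_1,\ldots,Q_n)>4d(d-1)(nr+1)^d$, then $\rk_B(Q_1,\ldots,Q_n)>2r$.
\end{theorem}

This is an explicit form of the rank comparison in \cite[Corollary 2.3]{LZ}, from which that paper derives its asymptotics for prime solutions and for integral points over number fields and function fields. There it is deduced from the main theorem together with \cite{KLP}. Here it comes from changing one step in the proof of theorem \ref{main-multiple}, as explained at the end of section 4.

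\section{Reduction to large fields}

The heart of the paper is the next statement, which is proved in section 4.

\begin{theorem}[Large fields]\label{large}
Suppose that $\rk_{\bar\bk}(Q_1,\ldots,Q_n)\le r$, and put $N=n\binom{2r+d}{d-1}$. If $\bk$ has at least $dN$ elements, then $\rk_\bk(Q_1,\ldots,Q_n)\le N$.
\end{theorem}

Small fields are covered by a well-known observation.

\begin{claim}\label{extension}
If $[L:\bk]=m<\infty$, then $\rk_\bk(Q_1,\ldots,Q_n)\le m\cdot\rk_L(Q_1,\ldots,Q_n)$.
\end{claim}

\begin{proof}
Suppose $\sum_i b_iQ_i=\sum_l R_lS_l$ over $L$, with $b\ne0$. Choose a $\bk$-linear map $\pi:L\to\bk$ which does not kill every $b_i$, and a $\bk$-basis $\theta_1,\ldots,\theta_m$ of $L$. Write $R_l=\sum_j\theta_jR_{l,j}$ with $R_{l,j}\in\bk[x]$. Applying $\pi$ to all coefficients gives $\sum_i\pi(b_i)Q_i=\sum_{l,j}R_{l,j}\,\pi(\theta_jS_l)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main-multiple} assuming theorem \ref{large}]
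If $r=0$, the forms are linearly dependent over $\bar\bk$, hence over $\bk$, and there is nothing to prove. Let $r\ge1$ and $\rho=nr+1\ge2$. Then
\[
N=n\prod_{j=1}^{d-1}\frac{2r+1+j}{j}\le n\prod_{j=1}^{d-1}\frac{(r+1)(j+1)}{j}=dn(r+1)^{d-1}\le 2d\rho^{d-1}.
\]
This gives \eqref{large-fields}, and also \eqref{all-fields} for infinite $\bk$. If $\bk$ is finite, let $L$ be its extension of degree $m=2(d-1)\rho$. We have
\[
|L|\ge(4^\rho)^{d-1}\ge(8\rho)^{d-1}\ge 2d^2\rho^{d-1}\ge dN,
\]
so theorem \ref{large} applies over $L$. By claim \ref{extension}, the rank over $\bk$ is at most $mN\le4d(d-1)\rho^d$.
\end{proof}

\section{Proof for large fields}

Keep the hypotheses of theorem \ref{large} and set $t=2r$. Let $z=(z_0,\ldots,z_t)$, where each $z_j$ is a vector of $s$ new indeterminates, and let $u=(u_0,\ldots,u_t)$ be scalar indeterminates. Expand
\begin{equation}\label{def-v}
(\nabla Q_i)(u_0z_0+\cdots+u_tz_t)=\sum_{|\alpha|=d-1}u^\alpha\,v_{i,\alpha}(z).
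\end{equation}
This defines $n\binom{t+d-1}{d-1}\le N$ vectors $v_{i,\alpha}\in\bk[z]^s$, whose entries have degree at most $d-1$. Write $\epsilon=(d-1,0,\ldots,0)$, so that $u^\epsilon=u_0^{d-1}$.

\begin{lemma}\label{relation}
After renumbering the $Q_i$, there are $c_{i,\alpha}\in\bk[z]$ such that
\begin{equation}\label{rel}
\sum_{i,\alpha}c_{i,\alpha}(z)\,v_{i,\alpha}(z)=0
\end{equation}
and $c_{1,\epsilon}$ is a nonzero polynomial of degree less than $dN$.
\end{lemma}

\begin{proof}
Let $\Omega\supset\bar\bk$ be an algebraic closure of $\bk(z)$. Write $\sum_i b_iQ_i=\sum_{l=1}^rR_lS_l$ over $\bar\bk$, with $b\neq0$. The $t$ forms $R_l(\sum_j u_jz_j)$, $S_l(\sum_j u_jz_j)$ in the $t+1$ variables $u$ have a common zero $0\ne\omega\in\Omega^{t+1}$. By the product rule,
\begin{equation}\label{singular}
\sum_i b_i(\nabla Q_i)(\omega_0z_0+\cdots+\omega_tz_t)=0 .
\end{equation}
In other words, $\sum_{i,\alpha}b_i\omega^\alpha v_{i,\alpha}=0$. Renumbering the $Q_i$ and the $z_j$, we may assume $b_1\omega_0\ne0$. Then $v_{1,\epsilon}$ lies in the span of the other $v_{i,\alpha}$ over $\Omega$. All these vectors have entries in $\bk(z)$, so the same holds over $\bk(z)$.

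From the other vectors choose a basis of their span, and let $\Delta$ be a nonzero maximal minor of this basis ($\Delta=1$ if the basis is empty). By Cramer's rule, $\Delta v_{1,\epsilon}$ is a combination of the basis vectors with coefficients in $\bk[z]$. This is \eqref{rel}, with $c_{1,\epsilon}=\Delta$ of degree at most $(d-1)N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{large}]
Since $\deg c_{1,\epsilon}<|\bk|$, there is a point $a=(a_0,\ldots,a_t)\in(\bk^s)^{t+1}$ with $c_{1,\epsilon}(a)\ne0$. With one more indeterminate $\tau$, expand
\begin{equation}\label{taylor}
Q_i(\tau x+u_0a_0+\cdots+u_ta_t)=\sum_{|\beta|\le d}\tau^{d-|\beta|}u^\beta\,G_{i,\beta}(x).
\end{equation}
Here $G_{i,\beta}\in\bk[x]$ is a form of degree $d-|\beta|$, and $G_{i,0}=Q_i$. Let $I\subset\bk[x]$ be the ideal generated by the $G_{i,\beta}$ with $0<|\beta|<d$. These are $n\binom{t+d}{d-1}-n<N$ forms of degrees between $1$ and $d-1$, so every form of degree $d$ in $I$ has rank less than $N$ over $\bk$. It therefore suffices to find a nontrivial combination of the $Q_i$ in $I$.

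Differentiate \eqref{taylor} with respect to $\tau$ and then put $\tau=u_0$. The terms with $|\beta|=d$ disappear, and those with $0<|\beta|<d$ have coefficients in $I$. Hence
\[
x\cdot(\nabla Q_i)\bigl(u_0(a_0+x)+u_1a_1+\cdots+u_ta_t\bigr)\equiv d\,u_0^{d-1}Q_i(x)\pmod{I\,\bk[x,u]}.
\]
Set $a(x)=(a_0+x,a_1,\ldots,a_t)$. By \eqref{def-v}, the left side equals $\sum_\alpha u^\alpha\,x\cdot v_{i,\alpha}(a(x))$. Comparing coefficients of $u^\alpha$ shows that, modulo $I$,
\[
x\cdot v_{i,\epsilon}(a(x))\equiv d\,Q_i(x),\qquad x\cdot v_{i,\alpha}(a(x))\equiv0\quad(\alpha\ne\epsilon).
\]
Now substitute $z=a(x)$ in \eqref{rel} and take the dot product with $x$. We get
\[
d\sum_{i=1}^n c_{i,\epsilon}(a(x))\,Q_i(x)\in I .
\]
The ideal $I$ is homogeneous, so it contains the degree $d$ component of this polynomial, which is $d\sum_ic_{i,\epsilon}(a)\,Q_i$. As $d\cdot c_{1,\epsilon}(a)\neq0$ in $\bk$, this is the combination we wanted.
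\end{proof}

This completes the proof of theorems \ref{main-single} and \ref{main-multiple}. It remains to treat Birch rank.

\begin{proof}[Proof of theorem \ref{birch}]
Suppose $\rk_B(Q_1,\ldots,Q_n)\le 2r=t$; this condition is unaffected by field extensions. For $r\ge1$, the proof of \eqref{all-fields} used the rank over $\bar\bk$ only to find nonzero $b\in\Omega^n$ and $\omega\in\Omega^{t+1}$ satisfying \eqref{singular}. So it is enough to find them again.

The points of $\Omega^s$ where the $\nabla Q_i$ are dependent form a closed cone $C$ of codimension at most $t$, which contains $0$. If $z_0,\ldots,z_t$ are linearly dependent over $\Omega$, choose $\omega\neq0$ with $\sum_j\omega_jz_j=0$. Otherwise their span has dimension $t+1$, and it meets $C$ in a nonzero point by the projective dimension theorem. In both cases $\sum_j\omega_jz_j\in C$ for some $\omega\ne0$, which gives \eqref{singular}. Thus \eqref{all-fields} holds, contrary to the hypothesis.
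\end{proof}

\end{document}
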